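\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{A correlation function of the Heisenberg chain\\
in terms of one Painlev\'e V transcendent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probability $P(x)$ that $x$ consecutive spins point along the field in
the ground state of the spin-$\frac12$ Heisenberg antiferromagnet is known to
be the dual-field average of a $\tau$-function of an operator-valued
integro-difference system. We carry out this average. For every $x$ and every
field strictly between zero and saturation, $P(x)$ is, up to normalization, a
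convergent series of explicit linear differential operators applied to the
sine-kernel determinant. The operator-valued system is thus replaced by one
solution of the scalar Painlev\'e V equation. The result extends to the XXZ
chain with $-1<\Delta<1$.
\end{abstract}

\section{Introduction}

We study the ground state of the hamiltonian
\begin{equation}
 \mathcal H=\sum_j\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}
 +\sigma^z_j\sigma^z_{j+1}-h\sigma^z_j\right),\qquad 0<h<4 .
\end{equation}
In the Bethe Ansatz \cite{bethe,yy} this state is a sea of real rapidities
filling an interval $[-\Lambda,\Lambda]$. Their density solves
\begin{equation}
 \rho(\lambda)+\frac1{2\pi}\int_{-\Lambda}^{\Lambda}K(\lambda-\mu)\rho(\mu)\,d\mu
 =\frac{\vartheta'(\lambda)}{2\pi},
 \label{rho}
\end{equation}
where $K(y)=2/(1+y^2)$ and $\vartheta(\lambda)=2\arctan2\lambda$. As $h$
rises from $0$ to $4$, $\Lambda$ falls from $\infty$ to $0$, and we use
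$\Lambda$ as the parameter. The emptiness formation probability is
\begin{equation}
 P(x)=\Big\langle\prod_{j=1}^x\tfrac12(1+\sigma_j^z)\Big\rangle .
\end{equation}
The average is taken in the lowest state with $N$ overturned spins on a ring
of even length $L$, in the limit $L\to\infty$,
$N/L\to\int_{-\Lambda}^\Lambda\rho$.

Korepin, Izergin, Essler and Uglov \cite{kieu} obtained the representation
\begin{equation}
 P(x)=\frac{(0|\det(1+\widehat V)|0)}{\det(1+\widehat K/2\pi)} .
 \label{fred}
\end{equation}
Both integral operators act on $[-\Lambda,\Lambda]$. With
$t(y)=1/(y(y+i))$ and $E(\lambda)=e^{\phi(\lambda)-ix\vartheta(\lambda)}$,
the kernel of $\widehat V$ is
\begin{equation}
 V(\mu,\lambda)=\frac{t(\mu-\lambda)E(\mu)+t(\lambda-\mu)E(\lambda)}
 {2\pi\,E(\mu)^{1/2}E(\lambda)^{1/2}} .
 \label{V}
\end{equation}
The dual fields $\phi(\lambda)$ are commuting operators in an auxiliary Fock
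space. Their vacuum averages are
\begin{equation}
 (0|e^{\sum_ac_a\phi(y_a)}|0)=\prod_{a<b}g(y_a-y_b)^{-c_ac_b},
 \qquad g(y)=1+y^2 .
 \label{wick}
\end{equation}
The numerator of (\ref{fred}) means the Fredholm series averaged term by
term. We prove below that this series converges, and we justify the
thermodynamic limit that leads to it.

Frahm, Its and Korepin \cite{fik} showed that $\det(1+\widehat V)$ is a
$\tau$-function of an integrable system of integro-difference equations, and
attached an operator-valued Riemann--Hilbert problem to it. The unknowns of
that system are integral operators that still depend on $\phi$. Even after
the system is solved, the average in (\ref{fred}) remains to be taken. Here
we take the average first. The only nonlinear equation that is then left is
the Painlev\'e V equation of Jimbo, Miwa, M\^ori and Sato \cite{jmms}.

Section~2 states the results and Section~3 proves them. Section~4 treats the
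XXZ chain. Appendix~A contains the inequality behind the convergence proof,
and Appendix~B deals with the thermodynamic limit.

The approach of \cite{kieu,fik} was extended to the XXZ chain in
\cite{efik1,efik2}. Riemann--Hilbert problems of this type, without dual
fields, were analysed in \cite{ik}. The work closest to ours is \cite{efik3}.
There Painlev\'e V describes the leading approximation to a related
determinant near saturation, with dual fields in its argument. For the Bose
gas, a first correction in the inverse coupling was expressed through
Painlev\'e V in \cite{jm}. Multiple integrals for $P(x)$ were found in
\cite{kmt}. Series that treat the interaction as an operation on a
generalized sine kernel appear in \cite{kkmst}, where their convergence is
assumed. The behaviour of $P(x)$ as $x\to\infty$ at zero field is discussed
in \cite{kmst,klns,ja}.

That corrections to a random matrix law should be linear in the derivatives
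of that law is an idea of Bornemann \cite{born}. For the circular unitary
ensemble, which corresponds to free fermions, this form is known for the
first three corrections \cite{fs,twc}. To our knowledge no exact
representation of this kind has been given for an interacting chain.

\section{Main results}

Let $D(s)$ be the Fredholm determinant of $1-\widehat S$ on $[-1,1]$, where
$\widehat S$ has the kernel $\sin\frac s2(u-u')/(\pi(u-u'))$. By \cite{jmms},
the function $\sigma=sD'/D$ satisfies
\begin{equation}
 (s\sigma'')^2+4(s\sigma'-\sigma)(s\sigma'-\sigma+\sigma'^2)=0,\qquad
 \sigma=-\frac s\pi-\frac{s^2}{\pi^2}+O(s^3).
 \label{PV}
\end{equation}
Write $\cS$ for the strip $|\Imag y|<\frac12$ and $\partial$ for $d/ds$.

\begin{theorem}\label{main}
There are linear differential operators $L_0,L_1,\dots$ in $s$, given by the
finite recursion of Sections 3.3 and 3.4, with the following properties.
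The operator $L_k$ has order at most $k$ and coefficients in
$\mathbb Q[s,s^{-1}]$.
\begin{enumerate}
\item[(a)] Each $L_kD$ is entire. The series
\begin{equation}
 F(s,\Lambda)=\sum_{k\ge0}\Lambda^k\,L_kD(s)
 \label{taylor}
\end{equation}
converges for all $s$ and $|\Lambda|<\frac12$, and extends holomorphically to
$\mathbb C\times\cS$. For $\Lambda$ in a compact subset of $\cS$ there is a
constant $B$ with $|F|\le Be^{B|s|^2}$.
\item[(b)] For every $\Lambda>0$ and every integer $x\ge0$,
\begin{equation}
 P(x)=\frac{F(4x\Lambda,\Lambda)}{F(0,\Lambda)},\qquad
 F(0,\Lambda)=\det(1+\widehat K/2\pi).
 \label{PF}
\end{equation}
\item[(c)] Put $\kappa=\tanh(\pi\Lambda/2)$, and define
$M_k=\sum_{j\le k}m_{kj}L_j$ by
$(\frac2\pi\operatorname{artanh}\kappa)^j=\sum_km_{kj}\kappa^k$. Then for
every $\Lambda>0$,
\begin{equation}
 F(s,\Lambda)=\sum_{k\ge0}\kappa^k\,M_kD(s).
 \label{global}
\end{equation}
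For each $r<1$ there is a $B$, depending only on $r$, such that
$|M_kD(s)|\le Be^{B|s|^2}r^{-k}$ for all $k$ and $s$.
\end{enumerate}
\end{theorem}

The first operators are
\begin{align}
 L_0&=1,\qquad L_1=-2\partial,\qquad
 L_2=\tfrac23\partial^2-\tfrac43s\partial,\qquad
 L_3=\tfrac23\partial^3+\tfrac83\Big(s-\frac1s\Big)\partial^2,\nonumber\\
 L_4&=\tfrac59\partial^4+\Big(\frac{268}{45s}-\frac{8s}9\Big)\partial^3
 +\Big(\frac{8s^2}9+\frac{188}{45}-\frac{226}{45s^2}\Big)\partial^2
 +\tfrac{16}5s\partial .
 \label{Ls}
\end{align}

Differentiating (\ref{PV}) and dividing by $2\sigma''$ gives
\[
 s^2\sigma'''+s\sigma''+4s(s\sigma'-\sigma)+6s\sigma'^2-4\sigma\sigma'=0 .
\]
Hence every $M_kD/D$ is a polynomial in $s^{\pm1},\sigma,\sigma',\sigma''$.
Each term of the numerator of (\ref{PF}) is therefore determined by
$D,\sigma,\sigma',\sigma''$ at the single point $s=4x\Lambda$.

The theorem also describes the scaling regime $h\to4$, $x\to\infty$ with
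$s=4x\Lambda$ fixed, to all orders and by a convergent expansion. It begins
\begin{equation}
 P(x)=D(s)-2\Lambda\left(D'(s)+\pi^{-1}D(s)\right)+O(\Lambda^2).
\end{equation}

We do not claim a differential equation of finite order for $P(x)$ itself.
Nor does the theorem cover $h=0$, or give the asymptotics as $x\to\infty$ at
fixed $h$.

\section{Derivation}

The proof has four steps. (i) We write each averaged Fredholm minor as a
contour integral. (ii) We bound the integrand by $A^ne^{-cn^2}$ for complex
$\Lambda\in\cS$. (iii) We show that the Taylor coefficients of the integrand
are polynomials in power sums that do not depend on $n$. (iv) We reduce the
integral of every such polynomial to derivatives of $D$.

\subsection{The average over the dual fields}

Let $W_n(\lambda_1,\dots,\lambda_n)$ be the limit of
$(0|\det_nV(\mu_j,\lambda_k)|0)$ as $\mu_j\to\lambda_j$. The numerator of
(\ref{fred}) is $\sum_n\frac1{n!}\int W_n\,d^n\lambda$.

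The only pole of $t$ in $|\Imag y|<1$ is at $0$, with residue $1/i$. For a
counterclockwise contour in $\cS$ around $\mu$ and $\lambda$ we therefore
have
\begin{equation}
 V(\mu,\lambda)=\frac{1}{4\pi^2E(\mu)^{1/2}E(\lambda)^{1/2}}
 \oint E(w)\,t(w-\mu)\,t(w-\lambda)\,dw .
 \label{contour}
\end{equation}
Apply Andr\'eief's identity to $\det_nV$ and average by (\ref{wick}). The
average commutes with the evaluation of the residues, because (\ref{wick}) is
holomorphic for $y_a\in\cS$. The result is
\begin{equation}
 W_n=\frac1{(4\pi^2)^nn!}\oint d^nw\;
 e^{-ix\sum_j[\vartheta(w_j)-\vartheta(\lambda_j)]}
 \left[\det t(w_j-\lambda_k)\right]^2\Gamma(w|\lambda),
 \label{Wn}
\end{equation}
\begin{equation}
 \Gamma(w|\lambda)=\frac{\prod_{j,k}g(w_j-\lambda_k)}
 {\prod_{j<k}g(w_j-w_k)\,g(\lambda_j-\lambda_k)} .
\end{equation}

Now put $\lambda=\Lambda u$, $w=\Lambda v$, $s=4x\Lambda$, and let $s$ and
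$\Lambda$ be complex. Fix a closed rectangle $\cK\subset\cS$ centred at $0$.
Choose $\delta>0$ so that $\Lambda y\in\cS$ whenever $\Lambda\in\cK$ and $y$
is within distance $2\delta$ of $[-1,1]$. Let $\cC$ be the curve at distance
$\delta$ from $[-1,1]$. Define
\begin{equation}
 U_n=\Lambda^{2n}\left[\det t(\Lambda v_j-\Lambda u_k)\right]^2
 \Gamma(\Lambda v|\Lambda u),
\end{equation}
\begin{equation}
 F(s,\Lambda)=\sum_{n\ge0}\frac1{(4\pi^2)^nn!^2}
 \int_{[-1,1]^n}\!\!d^nu\oint_{\cC^n}\!d^nv\;U_n\,
 e^{-\frac{is}{4\Lambda}\sum_j[\vartheta(\Lambda v_j)-\vartheta(\Lambda u_j)]}.
 \label{Fdef}
\end{equation}
Each term is holomorphic in $s$ and in $\Lambda\in\cK$, including
$\Lambda=0$, and is independent of $\delta$. For $\Lambda>0$,
$F(4x\Lambda,\Lambda)$ is the numerator of (\ref{fred}).

\subsection{Convergence}

The factor $\Gamma$ alone can grow like $e^{cn^2}$, so Hadamard's inequality
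does not suffice. We use an electrostatic bound. Put
\[
 \ell(y)=\ln\Big|\frac{y+i}y\Big|,\qquad
 \ell(\alpha,\beta)=\iint\ell(y-y')\,d\alpha(y)\,d\beta(y'),
\]
\begin{equation}
 Q(\alpha,\beta)=\ell(\alpha,\alpha)+\ell(\beta,\beta)
 -\ell(\alpha,\beta)+\ell(\beta,\alpha).
\end{equation}

\begin{lemma}\label{pos}
If $\alpha,\beta$ are real signed measures with bounded densities and compact
supports in $\cS$, then $Q(\alpha,\beta)\ge0$.
\end{lemma}

This is proved in Appendix~A.

\begin{lemma}\label{bound}
There are $A,c>0$ such that $|U_n|\le A^ne^{-cn^2}$ for all $n$,
$\Lambda\in\cK$, $u\in[-1,1]^n$ and $v\in\cC^n$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\Lambda\ne0$ and that all the points are
distinct. Write
\[
 C(w|\lambda)=\det\frac1{w_j-\lambda_k}
 =\pm\frac{\prod_{j<k}(w_j-w_k)(\lambda_j-\lambda_k)}{\prod_{j,k}(w_j-\lambda_k)} .
\]
Since $it(y)=1/y-1/(y+i)$, the determinant of $t$ is a sum of $2^n$ Cauchy
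determinants. Thus
\begin{equation}
 |U_n|\le4^n|\Lambda|^{2n}\max_{I\subset\{1,\dots,n\}}
 |C(w^I|\lambda)|^2\,|\Gamma(w|\lambda)|,
 \label{maxI}
\end{equation}
where $w^I$ is $w$ with $w_j$ replaced by $w_j+i$ for $j\in I$.

The quantity $|C|^2|\Gamma|$ is a product over pairs of points. With $y$ the
first point minus the second, the logarithms of the factors are as follows.
\begin{center}
\begin{tabular}{ll}
two $\lambda$'s, or two $w$'s both in $I$ or both outside $I$
 & $-\ell(y)-\ell(-y)$\\
$w_j$ with $j\notin I$, and $\lambda_k$ & $\phantom{-}\ell(y)+\ell(-y)$\\
$w_j$ with $j\in I$, and $w_k$ with $k\notin I$ & $\phantom{-}\ell(y)-\ell(-y)$\\
$w_j$ with $j\in I$, and $\lambda_k$ & $-\ell(y)+\ell(-y)$
\end{tabular}
\end{center}
So $|C|^2|\Gamma|=e^{-Q'}$, where $Q'$ is $Q(\alpha,\beta)$ with the $2n$
self-interactions omitted, and
\[
 \alpha=\sum_{j\in I}\delta_{w_j},\qquad
 \beta=\sum_{j\notin I}\delta_{w_j}-\sum_k\delta_{\lambda_k}.
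\]

Following Onsager \cite{ons}, spread each charge uniformly over a disc of
radius $R=\epsilon|\Lambda|$, with $\epsilon=\delta/3$. The discs lie in
$\cS$. The function $\ell(y)+\ln|y|$ is harmonic for $|\Imag y|<1$ and
vanishes at $0$. Hence spreading affects only the terms $-\ln|y|$, and these
cancel in the last two rows of the table. The terms in the second row do not
change, since the discs of $w_j$ and $\lambda_k$ are disjoint. For the pairs
in the first row, spreading can only lower $Q'$, since $-\ln|y|$ is
superharmonic.

The potential of a uniform disc of unit charge is at most $\frac12-\ln R$.
This bounds each self-interaction after spreading. It also shows that each
ordered pair $j\ne k$ with $|u_j-u_k|\le\epsilon/10$ lowers $Q'$ by at least
$\ln10-\frac12>1$. Cut $[-1,1]$ into $M=\lceil20/\epsilon\rceil$ equal parts.
By the Cauchy--Schwarz inequality there are at least $n^2/M-n$ such pairs.
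Lemma~\ref{pos}, applied to the spread measures, now gives
\[
 Q'\ge n^2/M-n-2n\left(\tfrac12-\ln R\right).
\]
In (\ref{maxI}) the powers of $|\Lambda|$ cancel, and
$|U_n|\le(4e^2\epsilon^{-2})^ne^{-n^2/M}$.
\end{proof}

The exponential in (\ref{Fdef}) is at most $e^{A'n|s|}$, with $A'$ depending
only on $\cK$. Moreover $A'n|s|-cn^2\le A'^2|s|^2/4c$. So (\ref{Fdef})
converges locally uniformly on $\mathbb C\times\cS$, and
$|F|\le Be^{B|s|^2}$ for $\Lambda\in\cK$. Lemma~\ref{bound} also shows that
for fixed $x$ and $\Lambda_1>0$ there is an $A_1$ with
\begin{equation}
 |W_n|\le A_1^n/n!\quad\text{on }[-\Lambda_1,\Lambda_1]^n .
 \label{Wbound}
\end{equation}

\subsection{Expansion in power sums}

Put $\hat v_j=iv_j$, $\hat u_j=iu_j$ and
\[
 p_k=\sum_{j=1}^n\left(\hat v_j^k-\hat u_j^k\right),\qquad p_0=0 .
\]
We give $p_k$ the weight $k$. The integrand of (\ref{Fdef}) equals
$(-1)^nC(v|u)^2e^{-sp_1}\cG$, where
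\begin{equation}
 \cG=\mathcal R^2\,\Gamma\,
 \exp\Big(-s\sum_{k\ge1}\frac{(2\Lambda)^{2k}}{2k+1}\,p_{2k+1}\Big),
 \label{G}
\end{equation}
\[
 \mathcal R=\det\Big[\frac1{\hat v_j-\hat u_k}
 +\frac\Lambda{1-\Lambda(\hat v_j-\hat u_k)}\Big]\Big/
 \det\Big[\frac1{\hat v_j-\hat u_k}\Big].
\]
Expanding $\ln g$ gives
\begin{equation}
 \ln\Gamma=\sum_{m\ge1}\frac{\Lambda^{2m}}{2m}
 \sum_{a=1}^{2m-1}(-1)^a\binom{2m}a p_a\,p_{2m-a}.
 \label{Gam}
\end{equation}

To expand $\mathcal R$, let $\mathsf K$ be the matrix
$1/(\hat v_j-\hat u_k)$ and put
\[
 \Phi(y)=\prod_j\frac{y-\hat u_j}{y-\hat v_j}
 =\exp\sum_{k\ge1}\frac{p_k}{k\,y^k},\qquad
 H_{ab}=\sum_{j,k}\hat u_k^a\,(\mathsf K^{-1})_{kj}\,\hat v_j^b .
\]
Border $\mathsf K$ by a row with $\hat v_{n+1}=y$ and a column with
$\hat u_{n+1}=y'$. Evaluate the bordered determinant once by Cauchy's formula
and once by the Schur complement. Comparing the two gives
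\begin{equation}
 \sum_{a,b\ge0}\frac{H_{ab}}{y^{a+1}y'^{\,b+1}}
 =\frac{\Phi(y')/\Phi(y)-1}{y-y'} .
 \label{H}
\end{equation}
So $H_{ab}$ is a polynomial in the $p_k$, of weight $a+b+1$, with rational
coefficients that do not depend on $n$. Next,
\[
 \frac\Lambda{1-\Lambda(\hat v-\hat u)}=\sum_{a,b\ge0}\hat v^b\,c_{ba}\,\hat u^a,
 \qquad c_{ba}=(-1)^a\binom{a+b}a\Lambda^{a+b+1}.
\]
Cyclicity of the trace then gives, as a power series in $\Lambda$,
\begin{equation}
 \ln\mathcal R=\sum_{m\ge1}\frac{(-1)^{m-1}}m\operatorname{tr}(Hc)^m .
 \label{R}
\end{equation}
Only finitely many terms contribute to each power of $\Lambda$. Related
expansions of the Izergin determinant are well known; see \cite{kostov}.

Equations (\ref{G})--(\ref{R}) show that $\cG=\sum_k\Lambda^k\cG_k$, with
polynomials $\cG_k\in\mathbb Q[s,p_1,p_2,\dots]$ that do not depend on $n$.

\subsection{Reduction to Painlev\'e V}

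For a polynomial $f$ in the $p_k$, define
\begin{equation}
 \langle f\rangle=\sum_{n\ge0}\frac{(-1)^n}{(4\pi^2)^nn!^2}
 \int_{[-1,1]^n}\!\!d^nu\oint_{\cC^n}\!d^nv\;C(v|u)^2\,e^{-sp_1}f .
\end{equation}
Hadamard's inequality gives $|C|^2\le n^n\delta^{-2n}$, so $\langle f\rangle$
is entire in $s$. The series (\ref{Fdef}) converges uniformly near
$\Lambda=0$, so its Taylor coefficients can be computed term by term. As $F$
is holomorphic in $\cS$, we obtain
\begin{equation}
 F(s,\Lambda)=\sum_k\Lambda^k\langle\cG_k\rangle,\qquad|\Lambda|<\tfrac12 .
 \label{FG}
\end{equation}

Taking residues,
\[
 -\frac{e^{is(u+u')/2}}{4\pi^2}\oint_{\cC}\frac{e^{-isv}\,dv}{(v-u)(v-u')}
 =-\frac{\sin\frac s2(u-u')}{\pi(u-u')} .
\]
Andr\'eief's identity and differentiation in $s$ now give
\begin{equation}
 \langle1\rangle=D,\qquad\langle p_1f\rangle=-\partial\langle f\rangle .
 \label{rule1}
\end{equation}
The other power sums are removed by Virasoro constraints, of the kind used
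for random matrices in \cite{asvm}.

\begin{lemma}
Let $S_m=\sum_{a=1}^{m-1}p_ap_{m-a}$, with $S_m=0$ for $m\le1$. For $m\ge0$,
\begin{equation}
 s\langle(p_{m+2}+p_m)f\rangle=\Big\langle(S_{m+1}+S_{m-1})f
 +\sum_{k\ge1}k\,(p_{k+m+1}+p_{k+m-1})\frac{\partial f}{\partial p_k}\Big\rangle .
 \label{rule2}
\end{equation}
\end{lemma}

\begin{proof}
Denote the $2n$ variables by $z_a$, with charges $e_a=1$ for the $\hat v_j$
and $e_a=-1$ for the $\hat u_j$. Then $C^2$ is a constant times
$\prod_{a<b}(z_a-z_b)^{2e_ae_b}$. The polynomial $\xi(z)=z^m(z^2+1)$ vanishes
at $u=\pm1$, and $\cC$ is closed. Hence the integral of
$\sum_a\partial_{z_a}[\xi(z_a)C^2e^{-sp_1}f]$ is zero. The derivatives of
$\xi$ and $C^2$ produce the factor
\[
 \sum_{a,b}e_ae_b\,\frac{\xi(z_a)-\xi(z_b)}{z_a-z_b}=S_{m+1}+S_{m-1},
\]
where the terms with $a=b$ stand for $\xi'(z_a)$. Also
$\sum_a\xi(z_a)\partial_{z_a}p_k=k(p_{k+m+1}+p_{k+m-1})$. This proves
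(\ref{rule2}) for each $n\ge1$. The terms with $n=0$ vanish on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a nonconstant monomial in the $p_k$ and single out a factor of largest
index. If it is $p_1$, apply (\ref{rule1}). If it is $p_{m+2}$, solve
(\ref{rule2}) for $\langle p_{m+2}f\rangle$. In both cases only monomials of
smaller weight remain. By induction, $\langle f\rangle=T_fD$ for a linear
differential operator $T_f$ with coefficients in $\mathbb Q[s,s^{-1}]$.
Extend $T_f$ linearly over $\mathbb Q[s]$ and define $L_k=T_{\cG_k}$.

To bound the order, give $p_1$ degree $1$ and $p_j$ degree $j-1$ for $j\ge2$.
Rule (\ref{rule2}) does not raise the degree. Rule (\ref{rule1}) lowers it by
one and adds one derivative. So the order of $T_f$ is at most the degree of
$f$. In $\mathcal R^2\Gamma$ the coefficient of $\Lambda^k$ has weight $k$,
hence degree at most $k$. In the last factor of (\ref{G}), $\Lambda^{2k}$
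multiplies $p_{2k+1}$, which has degree $2k$. Thus $L_k$ has order at most
$k$.

Part (a) now follows from (\ref{FG}) and Section 3.2. Part (b) follows from
(\ref{fred}), which is proved in Appendix~B, together with $P(0)=1$. For
(c), the map $\kappa\mapsto\frac2\pi\operatorname{artanh}\kappa$ takes the
unit disc conformally onto $\cS$. So $F$ is holomorphic for $|\kappa|<1$, its
Taylor coefficients are the $M_kD$, and Cauchy's estimate on $|\kappa|=r$
gives the bound.
\end{proof}

\subsection{The first operators}

The product $\mathcal R^2\Gamma$ is invariant under a common shift of all the
variables. Its coefficients are therefore annihilated by
$\sum_kkp_{k-1}\partial/\partial p_k$. Up to weight $4$, such polynomials are
spanned by the powers of $p_1$ and by $J=4p_1p_3-3p_2^2-p_1^4$.

For $n=1$ we have $J=0$ and
$\mathcal R^2\Gamma=(1+\Lambda p_1)/(1-\Lambda p_1)$. For $n=2$,
$\hat v=(1,-1)$ and $\hat u\to(0,0)$, we have $p_1=0$, $J=-12$ and
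$\mathcal R^2\Gamma=(1-2\Lambda^2)^2/(1-4\Lambda^2)$. These two cases fix the
coefficients:
\begin{gather*}
 \cG_1=2p_1,\qquad\cG_2=2p_1^2-\tfrac43sp_3,\qquad
 \cG_3=2p_1^3-\tfrac83sp_1p_3,\\
 \cG_4=2p_1^4-\tfrac13J-\tfrac83sp_1^2p_3+\tfrac89s^2p_3^2-\tfrac{16}5sp_5 .
\end{gather*}
Put $X=D'+D''/s$ and $Y=D''+2D''/s^2-2X'$. Equation (\ref{rule2}) with
$(m,f)=(1,1)$, $(0,p_2)$, $(3,1)$, $(1,p_3)$ gives, in turn,
\[
 \langle p_3\rangle=X,\quad\langle p_2^2\rangle=\frac{2D''}{s^2},\quad
 \langle p_5\rangle=\frac Ys-X,\quad
 \langle p_3^2\rangle=X'+\frac{X''}s+\frac{3Y}{s^2}.
\]
Substitution yields (\ref{Ls}).

As a check, insert $D=1-s/\pi+s^4/(36\pi^2)+O(s^6)$. Then
\[
 F(0,\Lambda)=1+\frac{2\Lambda}\pi+\frac{8\Lambda^4}{3\pi^2}+O(\Lambda^5),
\]
which agrees with the Fredholm series of $\det(1+\widehat K/2\pi)$.

\section{The XXZ chain}

Multiply the term $\sigma^z_j\sigma^z_{j+1}$ in the hamiltonian by
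$\Delta=\cos\zeta$, with $0<\zeta<\pi$. Define
\begin{gather}
 \sh y=\frac{\sinh\zeta y}\zeta,\qquad\chi(y)=\frac{\sh(y+i)}{\sh i},\qquad
 t(y)=\frac1{i\,\chi(y)\sh y},\nonumber\\
 g(y)=\chi(y)\chi(-y),\qquad K(y)=t(y)+t(-y),\qquad
 e^{i\vartheta(\lambda)}=\frac{\sh(\frac i2-\lambda)}{\sh(\frac i2+\lambda)},
 \label{xxz}
\end{gather}
with $\vartheta(0)=0$. As $\zeta\to0$ these become the functions of
Section~1. With this notation (\ref{rho})--(\ref{wick}) keep their form; see
\cite{efik1} and Appendix~B. Put $d=\min(1,\pi/\zeta-1)$.

\begin{theorem}
Theorem \ref{main} holds for the XXZ chain with the following changes. The
strip is $|\Imag\Lambda|<d/2$, and (\ref{taylor}) converges for
$|\Lambda|<d/2$. The variables are
\[
 s=2\zeta\cot(\zeta/2)\,x\Lambda,\qquad
 \Lambda=\frac{2d}\pi\operatorname{artanh}\kappa .
\]
The coefficients of the $L_k$ are Laurent polynomials in $s$ that depend on
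$\zeta$. In particular $L_0=1$ and $L_1=-2\zeta\cot\zeta\;\partial$.
\end{theorem}

\begin{proof}
Let $\cS$ now be the strip $|\Imag y|<d/2$. For $|\Imag y|<d$, the function
$g$ has no zeros, and the only pole of $t$ is at $0$, with residue $1/i$.
Also $\vartheta$ is odd and holomorphic in $\cS$, with
$\vartheta'(0)=2\zeta\cot(\zeta/2)$. So Section 3.1 applies with
$4\Lambda$ replaced by $\vartheta'(0)\Lambda$.

In Lemma~\ref{bound} use
\[
 it(y)=e^{-\zeta y}\Big[\frac1{\sh y}-\frac{e^{-i\zeta}}{\sh(y+i)}\Big]
\]
and Cauchy's formula for $\det[1/\sh(w_j-\lambda_k)]$. The table of pair
factors then holds with $\ell(y)=\ln|\sh(y+i)/\sh y|$. The factors
$e^{-\zeta y}$ and $\sh i$ only change the constant $A$. The function
$\ell(y)+\ln|y|$ is harmonic for $|\Imag y|<d$, and its value at $0$ again
only changes $A$. Appendix~A proves Lemma~\ref{pos} for this $\ell$. So
Section 3.2 applies.

Section 3.3 used only that $it(y)-1/y$, $\ln g$ and $\vartheta$ are
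holomorphic at $0$. Their new Taylor coefficients replace the old ones in
(\ref{G}), (\ref{Gam}) and $c_{ba}$. Section 3.4 is unchanged. Finally,
$1/\chi(y)=1+iy\,\zeta\cot\zeta+O(y^2)$ gives
$\cG_1=2\zeta\cot\zeta\;p_1$.
\end{proof}

\appendix

\section{Proof of the energy inequality}

We prove Lemma~\ref{pos} for both chains. Put $\mu=\alpha+i\beta$. Then
\[
 Q(\alpha,\beta)=\iint\mathcal M(y-y')\,d\mu(y)\,d\bar\mu(y'),\qquad
 \mathcal M(y)=\frac{1-i}2\,\ell(y)+\frac{1+i}2\,\ell(-y).
\]
We show that $\mathcal M$ is a superposition of positive definite functions.

Let $T=\pi/\zeta$, so that $T\ge2d$. For the XXX chain take $d=1$ and
$T=\infty$. Since $|\sh y|$ is even and has period $iT$, either $\ell(y)$ or
$\ell(-y)$ equals $\ln|\sh(y+id)/\sh y|$. Exchanging the two amounts to
$\beta\to-\beta$, so we may assume the first case.

Let $y=a+ib$ with $0<|b|<d$. The product formula for $\sinh$ and the identity
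\[
 \int_0^\infty\frac{dk}k\cos(ka)\left(e^{-kb_1}-e^{-kb_2}\right)
 =\frac12\ln\frac{a^2+b_2^2}{a^2+b_1^2},\qquad b_1,b_2>0,
\]
give
\[
 \ell(y)=\int_0^\infty\frac{dk}k\cos(ka)\left[G_k(b)-G_k(b+d)\right],\qquad
 G_k(b)=\sum_{m\in\mathbb Z}e^{-k|b+mT|}.
\]
For the XXX chain only the term $m=0$ is present. That term has absolute
integral $|\ln((b+d)/|b|)|$, which is locally integrable in $b$. The terms
$\pm m$ together have absolute integral $O(m^{-2})$. So Fubini's theorem
applies to measures with bounded densities.

Put $q=e^{-kd}$ and $q'=e^{-k(T-d)}\le q$, and let
$\nu=\frac12[(1-i)q+(1+i)q']$. Summing the geometric series,
\begin{equation}
 \mathcal M(y)=\int_0^\infty\frac{dk}k\cos(ka)
 \left[e^{-k|b|}+\eta e^{-kb}+\bar\eta e^{kb}\right],\qquad
 \eta=\frac{qq'-\nu}{1-qq'} .
 \label{M}
\end{equation}
Define $\gamma$ by $q\gamma=\eta/(1+\eta)=(qq'-\nu)/(1-\nu)$. Then
$|\gamma|\le1$, because
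\[
 q^2|1-\nu|^2-|qq'-\nu|^2=\tfrac12(q^2-q'^2)(1-q)^2\ge0 .
\]
For $|b|\le d$ the bracket in (\ref{M}) coincides with
\[
 e^{-k|b|}+\sum_{m\ge1}\left(\gamma^me^{-k|b+md|}+\bar\gamma^me^{-k|b-md|}\right).
\]
If $|\gamma|<1$, the Fourier transform of this function on the whole line is
\[
 \frac{2k}{k^2+\omega^2}\cdot\frac{1-|\gamma|^2}{|1-\gamma e^{i\omega d}|^2}>0 .
\]
So the function is positive definite, and by continuity the same holds for
$|\gamma|=1$. Its product with $\cos(ka)$ is positive definite in the plane.
Differences of points of $\cS$ have $|b|<d$, and hence $Q\ge0$. \qed

\section{The thermodynamic limit}

We derive (\ref{fred}) in the termwise form used above. The algebra is that
of \cite{kor87,kieu,efik1}. The new ingredient is the bound (\ref{Wbound}),
which allows the limit $L\to\infty$ to be taken inside the series. We use the
notation (\ref{xxz}), with $\sh y=y$ for the XXX chain, and define $\theta$
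by $e^{-i\theta(y)}=\chi(y)/\chi(-y)$ and $\theta(0)=0$. Then $\theta'=K$.
Two known results are needed.

\emph{Bethe roots} \cite{yy,koz}. The lowest state with $N$ overturned spins
is a Bethe vector with real roots that satisfy
\[
 Z(\lambda_j)=2\pi\Big(j-\frac{N+1}2\Big),\qquad
 Z(y)=L\vartheta(y)-\sum_k\theta(y-\lambda_k).
\]
In our limit the roots accumulate only on $[-\Lambda,\Lambda]$, and
$L^{-1}\sum_j\delta_{\lambda_j}$ converges weakly to $\rho(\lambda)d\lambda$
on that interval, where $\rho>0$. Consequently $\rho_L=Z'/2\pi L$ tends to
$\rho$ uniformly near $[-\Lambda,\Lambda]$.

\emph{Scalar products} \cite{kor82,ize}. On a chain of $L'$ sites put
$a_\pm(y)=\sh(y\pm\frac i2)^{L'}$. The scalar product of two Bethe vectors
with arbitrary parameters $\mu_1,\dots,\mu_N$ and
$\lambda_1,\dots,\lambda_N$ is
\begin{equation}
 c_N\sum\pm\prod_{y\in\mathcal X}a_-(y)\prod_{y'\in\mathcal Y}a_+(y')
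 \prod_{y\in\mathcal X,\,y'\in\mathcal Y}\!\!\chi(y-y')\;
 \det t(\mu_{\rm II}-\lambda_{\rm II})\det t(\lambda_{\rm I}-\mu_{\rm I}).
 \label{scal}
\end{equation}
The sum runs over partitions of both sets into parts I and II with
$|\mu_{\rm I}|=|\lambda_{\rm I}|$. Here
$\mathcal X=\mu_{\rm II}\cup\lambda_{\rm I}$ and
$\mathcal Y=\mu_{\rm I}\cup\lambda_{\rm II}$, and the signs are those of the
Laplace expansion of the determinant of a sum. The prefactor $c_N$ is a
constant divided by $\prod_{j<k}\sh(\mu_j-\mu_k)\sh(\lambda_j-\lambda_k)$ and
does not depend on $L'$.

Label the $2N$ parameters $y_a$, with $\varepsilon_a=1$ on $\mathcal X$ and
$\varepsilon_a=-1$ on $\mathcal Y$. The logarithm of the product of the
$\chi$'s is
\[
 \frac14\sum_{a,b}\ln\chi(y_a-y_b)-\frac i4\sum_{a,b}\varepsilon_a\theta(y_a-y_b)
 -\frac18\sum_{a,b}\varepsilon_a\varepsilon_b\ln g(y_a-y_b).
\]
By (\ref{wick}), the exponential of the last term is
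$(0|\exp\frac12\sum_a\varepsilon_a\phi(y_a)|0)$. So (\ref{scal}) is the
product of a factor independent of $L'$, of
$\prod_a(a_+a_-)^{1/2}(y_a)$, and of $(0|\det V(\mu_j,\lambda_k)|0)$ with $E$
replaced by
\[
 \exp\Big(\phi(y)+iL'\vartheta(y)-\frac i2\sum_b\theta(y-y_b)\Big).
\]

Projecting the first $x$ spins up leaves the Bethe vector with the same roots
on $L'=L-x$ sites. It also multiplies the scalar product by
$\prod_j(\sh(\lambda_j+\frac i2)\sh(\lambda_j-\frac i2))^x$, which cancels
the $x$-dependence of the product of the $a_\pm$. As $\mu\to\lambda$, the
function above becomes $Ee^{iZ}$. By the Bethe equations, the off-diagonal
entries become $(-1)^{j-k}V(\lambda_j,\lambda_k)$, and these signs drop out
of the determinant. The diagonal entries become
$V(\lambda_j,\lambda_j)+L\rho_L(\lambda_j)$. For $x=0$ the same expression is
the norm, which by Gaudin's formula \cite{kor82} has $K/2\pi$ in place of
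$V$. Expanding in principal minors, we find on the finite ring
\[
 P_L(x)=\frac{\displaystyle\sum_{n}\frac1{n!}\sum_{j_1,\dots,j_n}
 \frac{W_n(\lambda_{j_1},\dots,\lambda_{j_n})}
 {L\rho_L(\lambda_{j_1})\cdots L\rho_L(\lambda_{j_n})}}
 {\displaystyle\det\Big[\delta_{jk}
 +\frac{K(\lambda_j-\lambda_k)}{2\pi L\rho_L(\lambda_k)}\Big]} .
\]
Repeated indices contribute nothing, since $W_n$ vanishes when two arguments
coincide.

The $n$th term of the numerator tends to $\frac1{n!}\int W_n\,d^n\lambda$. By
(\ref{Wbound}) it is at most $A_2^n/n!^2$, with $A_2$ independent of $n$ and
of large $L$. The denominator tends to $\det(1+\widehat K/2\pi)$ by the same
argument with Hadamard's inequality. This determinant is nonzero because
$\int_{\mathbb R}|K|\le2\pi$, so that $\|\widehat K/2\pi\|<1$ on a bounded
interval. Dominated convergence gives (\ref{fred}). \qed

\end{document}
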